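\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cW}{\mathcal W}
\newcommand{\tH}{\widetilde H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}

\title{A simpler proof of coboundary expansion\\ for the links of KMS complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oppenheim and Valentiner-Branth obtained bounded degree cosystolic expanders of every dimension from Kac--Moody--Steinberg (KMS) groups. Their main theorem says that the proper links of an $n$-classical KMS complex over $\F_q$, where $q>2^{2n-1}$, are coboundary expanders with a constant independent of $q$.

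We give a simpler proof. Around each of its faces, such a link fills all but an $O(1/q)$ fraction of a spherical building, so extension by zero transfers the expansion of the building to the link. This settles all large $q$ at once, exceptional types included. For the finitely many remaining $q$ it suffices that homology vanishes. We prove this directly, under the weaker assumption $q>4\cdot3^{n-1}$.
\end{abstract}

\section{Introduction}

Coboundary and cosystolic expansion extend the edge expansion of graphs to simplicial complexes. Both ask that a cochain with a small coboundary be close to a cocycle, and coboundary expansion also requires cohomology to vanish. By the local-to-global theorems of \cite{EK,KM,DD}, a good local spectral expander yields a cosystolic expander once its links are coboundary expanders. The expansion constant of the links must not deteriorate as the spectral gap improves. This paper is about proving such a uniform bound for KMS complexes.

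\subsection{KMS complexes}

KMS complexes are coset complexes introduced by Grave de Peralta and Valentiner-Branth \cite{GV}. An $n$-dimensional one is built from a finite field $\F_q$ and a generalized Cartan matrix of rank $n+1$. It is \emph{$n$-classical} if every connected proper subdiagram of the Dynkin diagram has type $A$, $B$, $C$ or $D$. Its links are \emph{opposite complexes}: each consists of the chambers of a spherical building opposite a fixed chamber, together with their faces. A link is \emph{proper} if its dimension lies between $1$ and $n-1$.

\subsection{Main results}

\begin{theorem}\label{main}
For every $n\ge3$ there is $\varepsilon>0$ with the following property. If $X$ is an $n$-dimensional, $n$-classical KMS complex over $\F_q$ and $q>4\cdot3^{n-1}$, then every proper link of $X$ is an $\varepsilon$-coboundary expander over every Abelian group.
\end{theorem}

This contains \cite[Theorem 1.1]{OV}, which assumes $q>2^{2n-1}$ and finitely generated coefficients. Indeed, $2^{2n-1}>4\cdot3^{n-1}$ for $n\ge4$, and for $n=3$ a prime power larger than $32$ is at least $37$. Over large fields the type plays no role.

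\begin{theorem}\label{large}
Let $\Delta$ be the building of a Chevalley group of rank $r\ge2$ over $\F_q$, possibly reducible, with Weyl group $\cW$. If $q\ge r+2^{r+1}r^2|\cW|$, then the complex opposite a chamber of $\Delta$ is a $(2^{r+1}|\cW|)^{-1}$-coboundary expander over every Abelian group.
\end{theorem}

Theorem \ref{large} alone gives \cite[Theorem 1.2]{OV}, without the assumption of classical type.

\begin{theorem}\label{cosys}
For every $n\ge3$ there are $\varepsilon,\mu>0$ and $q_0$ such that the $(n-1)$-skeleton of every $n$-dimensional KMS complex over $\F_q$, $q\ge q_0$, is an $(\varepsilon,\mu)$-cosystolic expander over every Abelian group.
\end{theorem}

\subsection{Our contributions}

The closest earlier results are the following.
\begin{itemize}
\item Abramenko \cite[Theorem B]{Abr} proved that opposite complexes of classical type and rank $r$ are spherical when $q\ge2^{2r-1}$. Oppenheim and Valentiner-Branth \cite{OV} make his induction quantitative. They bound cone radii along his filtrations, separately for types $A$, $C$ and $D$, and quote the structure of the relative links from his proofs. Type $D$ needs three auxiliary classes of complexes and a transfer of cones across a subdivision. Their theorem is an input to the recent construction of bounded degree coboundary expanders in \cite{OAI}.
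\item Degree one expansion of related coset complexes is treated in \cite{KO,OS}. Marchionna \cite{Mar} proves rational acyclicity of opposite complexes of all types over large fields, by Garland's method.
\end{itemize}
Our proof uses no lemma of \cite{OV} or \cite{Abr}. Uniformity in $q$, which is the purpose of the cone constructions in \cite{OV}, is obtained in Section \ref{sec:large} from two short counting arguments. Section \ref{sec:small} is needed for only finitely many fields. It reproves the homological form of Abramenko's theorem in our setting, with one argument for types $B$, $C$, $D$ and an asymptotically smaller bound on $q$. A reader who prefers to quote Abramenko's theorem can skip that section and still recover \cite[Theorem 1.1]{OV}.

Several ingredients are borrowed. Lemma \ref{building} is due to Gromov \cite{Gro} and Lubotzky, Meshulam and Mozes \cite{LMM}; see \cite{KM0} for other coefficients. Lemma \ref{dense} is a deterministic relative of the inheritance of expansion by random subcomplexes \cite{MW,DK}. Comparing flags with partial frames is a known way to generate homology by apartments \cite{CFP}. Adding vertices in stages is the method of \cite{AA,Abr,OV}, although our stages are different.

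\subsection{Proof idea}

Let $O$ be an opposite complex in a building $\Delta$. Take a cochain on $O$ of least norm in its class modulo coboundaries, and extend it to $\Delta$ by zero. The extension is still far from the coboundaries, so its coboundary is large. Only an $O(1/q)$ fraction of the chambers through any face of $O$ lie outside $O$. For large $q$, most of this coboundary therefore lies in $O$.

Finitely many complexes remain, and for them any positive expansion constant will do. In a polar space we impose the conditions defining $O$ one at a time. The relative link of each deleted vertex has its homology generated by apartments. We complete each of these to an apartment of $\Delta$ that fills it in. An apartment has fewer than $3^r$ vertices, which accounts for the bound on $q$.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:large} proves Theorems \ref{large} and \ref{cosys}. Section \ref{sec:small} proves the vanishing of homology, and Section \ref{sec:end} deduces Theorem \ref{main}.

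\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted complexes and cosystolic/coboundary expansion}

All chain and cochain complexes are augmented. Homology has integer coefficients, and cochains take values in an arbitrary Abelian group $\A$.

Let $Y$ be a finite pure complex of dimension $r-1$. Its maximal faces are called \emph{chambers}, and $N_Y(\tau)$ is the number of chambers containing $\tau$. For a $k$-cochain $\phi$ put
\[
|\phi|_Y=\sum_{\tau\in\supp\phi}N_Y(\tau),\qquad
\|\phi\|=\frac{|\phi|_Y}{\binom r{k+1}N_Y(\emptyset)} .
\]
Write $B^k$ and $Z^k$ for the coboundaries and cocycles, and $\|\phi-B^k\|$, $\|\phi-Z^k\|$ for the distances to them. Set
\[
h^k(Y)=\min_{\phi\notin B^k}\frac{\|d\phi\|}{\|\phi-B^k\|}.
\]
Then $Y$ is an \emph{$\varepsilon$-coboundary expander} if $h^k(Y)\ge\varepsilon$ for $0\le k\le r-2$. It is an \emph{$(\varepsilon,\mu)$-cosystolic expander} if, in the same degrees, $\|d\phi\|\ge\varepsilon\|\phi-Z^k\|$ for all $\phi$, and $\|\phi\|\ge\mu$ for all $\phi\in Z^k\setminus B^k$. It is a \emph{$\lambda$-local spectral expander} if, for $Y$ and each of its links of positive dimension, the weighted random walk on the vertices is irreducible and has second eigenvalue at most $\lambda$.

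The next theorem is used only for Theorem \ref{cosys}.

\begin{theorem}[\cite{EK,KM,DD}]\label{ltg}
Given $n\ge3$ and $\beta>0$, there are $\lambda,\varepsilon,\mu>0$, independent of $\A$, such that the following holds. If $X$ is an $n$-dimensional $\lambda$-local spectral expander whose proper links are $\beta$-coboundary expanders, then $X$ satisfies the two $(\varepsilon,\mu)$-cosystolic inequalities in degrees $0\le k\le n-2$.
\end{theorem}

\subsection{Buildings and their opposite complexes}

We use standard facts about spherical buildings \cite{AB}. Let $\Delta$ be the building of a Chevalley group of rank $r$ over $\F_q$. It has dimension $r-1$, and the group acts transitively on its chambers. For a chamber $C$, let $O=\Delta^0(C)$ be the subcomplex generated by the chambers opposite $C$. If $\Delta$ is reducible, then $O$ is the join of the opposite complexes of the factors.

The chambers through a face $\tau\in O$ form a building whose Weyl group is a standard parabolic subgroup $\cW_\tau\le\cW$. Exactly $q^{\ell(w)}$ of them are at Weyl distance $w$ from the projection of $C$ to $\tau$. Those in $O$ correspond to the longest element of $\cW_\tau$. At most $r^i$ elements have length $i$, so for $q>r$,
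\begin{equation}\label{density}
\frac{N_\Delta(\tau)}{N_O(\tau)}=\sum_{w\in\cW_\tau}q^{-\ell(w)}\le\sum_{i\ge0}(r/q)^i=1+\frac r{q-r}.
\end{equation}

\subsection{The Kac--Moody--Steinberg complexes}

Let $A$ be a non-spherical generalized Cartan matrix on a set $I$ of size $n+1$, such that $A_J$ is spherical for all $J\subsetneq I$. Let $q\ge4$, and let $U_J$ be the subgroup generated by the simple root groups in the Chevalley group of type $A_J$ over $\F_q$. The KMS group is the colimit of the $U_J$. Let $G$ be a finite quotient of it into which the $U_J$ embed with their intersections preserved. The \emph{KMS complex} has as vertices the cosets $gU_{I\setminus\{i\}}$ in $G$, and as faces the sets of cosets with a common element.

\begin{fact}[{\cite[Section 3.2 and Theorem 4.3]{GV}}]\label{kms}
The link of a face of type $T\neq\emptyset$ in a KMS complex is isomorphic to $\Delta^0(C)$, where $\Delta$ is the building of the Chevalley group of type $A_{I\setminus T}$ over $\F_q$. If $q$ is large enough in terms of $n$, the KMS complex is a $2/\sqrt q$-local spectral expander.
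\end{fact}

\section{Coboundary expansion over large fields}\label{sec:large}

\begin{lemma}\label{dense}
Let $Y\subseteq Z$ be finite pure complexes of dimension $r-1$, and let $0\le k\le r-2$. If $N_Z(\tau)\le(1+\delta)N_Y(\tau)$ for every $k$-face $\tau$ of $Y$, then
\[
h^k(Y)\ge h^k(Z)-(k+2)\delta .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a $k$-cochain on $Y$ of least norm in $\phi+B^k(Y)$, and let $\bar\phi$ be its extension to $Z$ by zero. Coboundaries restrict to coboundaries, so $|\bar\phi-d\psi|_Z\ge|\phi|_Y$ for every $\psi$. Since $\binom r{k+2}/\binom r{k+1}=\frac{r-k-1}{k+2}$, this gives
\[
|d\bar\phi|_Z\ge\tfrac{r-k-1}{k+2}\,h^k(Z)\,|\phi|_Y .
\]
The left side counts pairs $(\sigma,D)$, where $\sigma\in\supp d\bar\phi$ and $D\supseteq\sigma$ is a chamber of $Z$. The pairs with $D\in Y$ number $|d\phi|_Y$. In any other pair, $\sigma$ contains some $\tau\in\supp\phi$. Given $\tau$, there are at most $\delta N_Y(\tau)$ choices of $D\notin Y$, and then $r-k-1$ choices of $\sigma$. Hence
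\[
|d\bar\phi|_Z\le|d\phi|_Y+(r-k-1)\,\delta\,|\phi|_Y .
\]
Together the two inequalities say that $\|d\phi\|\ge(h^k(Z)-(k+2)\delta)\|\phi\|$.
\end{proof}

\begin{lemma}[\cite{Gro,LMM}]\label{building}
The building $\Delta$ of a Chevalley group $G$ of rank $r$ over $\F_q$ satisfies $h^k(\Delta)\ge(2^r|\cW|)^{-1}$ for $0\le k\le r-2$.
\end{lemma}

\begin{proof}
Fix a chamber $C$, and let $K_\tau$ be the intersection of all apartments containing $C$ and $\tau$. It is a convex subcomplex of an apartment and contains a chamber. So it is contractible or a whole apartment, and $\tH_i(K_\tau)=0$ for $i\le r-2$. Also $K_{\tau'}\subseteq K_\tau$ for $\tau'\subseteq\tau$. By induction on $\dim\tau\le r-2$ we can thus choose chains $c(\tau)$ in $K_\tau$ with $\partial c(\tau)=\tau-c(\partial\tau)$.

For $g\in G$ put $c_g=gcg^{-1}$. Then $\phi-d(\phi\circ c_g)=d\phi\circ c_g$, so
\[
\|\phi-B^k\|\le\|d\phi\circ c_g\|=\|d\phi\circ g\circ c\| .
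\]
Choose $g$ uniformly at random, and fix $\tau$ and an apartment containing $K_\tau$. If $d\phi(gc(\tau))\ne0$, then one of the $|\cW|$ chambers $D$ of this apartment is such that $gD$ has a face in $\supp d\phi$. Each $gD$ is a uniformly random chamber, so this has probability at most $|\cW|\binom r{k+2}\|d\phi\|$. Averaging over $g$ gives $\|\phi-B^k\|\le2^r|\cW|\,\|d\phi\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By \eqref{density} and the two lemmas,
\[
h^k(\Delta^0(C))\ge\frac1{2^r|\cW|}-\frac{r^2}{q-r}\ge\frac1{2^{r+1}|\cW|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cosys}]
There are finitely many Weyl groups of rank at most $n$. By Theorem \ref{large} and Fact \ref{kms}, the hypotheses of Theorem \ref{ltg} hold for all large $q$, with $\beta$ depending only on $n$. Every $(n-1)$-face of a KMS complex lies in exactly $q$ chambers, so passing to the $(n-1)$-skeleton does not change the norms.
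\end{proof}

\section{Vanishing of homology over the remaining fields}\label{sec:small}

\begin{theorem}\label{acyclic}
If $\Delta$ has type $A_r$, $B_r$, $C_r$ or $D_r$ over $\F_q$ and $q>4\cdot3^{r-1}$, then $\tH_k(\Delta^0(C))=0$ for $k<r-1$.
\end{theorem}

Call a subcomplex $Y$ of an $l$-dimensional spherical building \emph{framed} if $\tH_k(Y)=0$ for $k<l$ and $\tH_l(Y)$ is generated by apartments contained in $Y$. The whole building is framed, by the Solomon--Tits theorem \cite[Chapter 4]{AB}. A join of framed complexes is framed in the join of the buildings, by the K\"unneth formula.

Given linear forms $f_1,f_2,\dots$ on a vector space, call a subspace $W$ \emph{$i$-regular} if $f_1,\dots,f_{\min(i,\dim W)}$ are linearly independent on $W$. A \emph{point} is a one-dimensional subspace. We will use that $(r+1)2^r\le4\cdot3^{r-1}$ for all $r\ge1$.

\subsection{Buildings of type $A_r$}

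\begin{lemma}\label{typeA}
Let $f_1,\dots,f_s$ be independent linear forms on an $m$-dimensional space $U$ over $\F_q$. Let $P$ be the flag complex of the $s$-regular subspaces $0<W<U$. If $q\ge m2^{m-1}$, then $P$ is framed. If $q\ge m2^m$, the same holds when the subspaces containing a given vector $e\ne0$ are removed from $P$.
\end{lemma}

\begin{proof}
Call an independent set of points a \emph{partial frame} if each of its non-empty subsets spans $U$ or a vertex of $P$. Let $W$ be $U$ or a vertex of $P$, and let $F(W)$ be the complex of partial frames in $W$. We first show that $\tH_k(F(W))=0$ for $k\le\dim W-2$.

Let $\sigma$ be a $k$-face of $F(W)$. A point $x\le W$ extends $\sigma$ to a $(k+1)$-face if it avoids one proper subspace of $W$ for each $\tau\subseteq\sigma$. For $|\tau|<s$ this is the zero set of the determinant of $f_1,\dots,f_{|\tau|+1}$ on $\tau\cup\{x\}$. For $|\tau|\ge s$ it is $\langle\tau\rangle$. In the version with $e$, the point must also avoid $\langle\tau,e\rangle$ when $W=U$ and $|\tau|\le m-2$. A proper subspace contains less than a $1/q$ fraction of the points. So the fraction of points that fail to extend $\sigma$ is less than $1/m\le1/(k+2)$.

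Suppose that $\zeta\ne0$ is a $k$-cycle of $F(W)$ of least support in its homology class. For a point $x$, write $\zeta=\zeta'+\zeta''$, where $\zeta'$ consists of the faces that $x$ extends. In the full simplex on the points of $W$ we have $\zeta=\partial(x*\zeta)$, with $x*\sigma=0$ if $x\in\sigma$. Hence $\zeta-\partial(x*\zeta')=\partial(x*\zeta'')$. This cycle is homologous to $\zeta$ in $F(W)$ and has at most $(k+2)|\supp\zeta''|$ faces. On average over $x$ this is less than $|\supp\zeta|$, a contradiction.

We can now define, by induction on the degree, an augmented chain map $\gamma$ from $P$ to $F(U)$ that sends each flag $W_0<\dots<W_k$ to a chain in $F(W_k)$. This is possible because $k-1\le\dim W_k-2$. In the other direction, let $\rho$ be barycentric subdivision followed by taking spans. It sends faces with fewer than $m$ points to chains in $P$. Both $\rho\gamma$ and the identity send $W_0<\dots<W_k$ into the cone formed by the vertices of $P$ contained in $W_k$. They are therefore chain homotopic, by the acyclic carrier lemma.

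Let $\zeta$ be a $k$-cycle of $P$, where $k\le m-2$. Then $\gamma\zeta=\partial\xi$ for a chain $\xi$ of $F(U)$, and $\zeta$ is homologous to $\rho\partial\xi$. If $k<m-2$, this is the boundary of the chain $\rho\xi$ of $P$. If $k=m-2$, the faces of $\xi$ are bases of $U$, and $\rho\partial\xi$ is a combination of their apartments, which lie in $P$.
\end{proof}

\subsection{Buildings of type $B_r$, $C_r$ and $D_r$}

Let $V$ carry a non-degenerate form $(\cdot,\cdot)$ that is alternating (type $C$) or is the polar form of a quadratic form $Q$ (types $B$ and $D$). A subspace is \emph{singular} if the form, and $Q$ if present, vanish on it. We assume that $V$ has a \emph{hyperbolic frame}: singular vectors $x_{\pm1},\dots,x_{\pm r}$ with $(x_a,x_{-a})=1$ for $a>0$ and $x_a\perp x_b$ for $b\ne-a$. Their orthogonal complement is $0$ in types $C$ and $D$, and is spanned by a vector $z$ in type $B$. In type $B$ we take $q$ odd, since for even $q$ the buildings of types $B_r$ and $C_r$ are isomorphic.

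The flag complex $\Delta(V)$ of non-zero singular subspaces is a building of dimension $r-1$. In type $D$ it is a subdivision of the thick building. The vertices of the apartment of a frame are the spans of the non-empty index sets containing no pair $\{a,-a\}$. We use the same letter for such a set and its span.

Fix independent vectors $e_1,\dots,e_j$, and put $E_i=\langle e_1,\dots,e_i\rangle$ and $f_i=(e_i,\cdot)$. Let $Y_i$ be the full subcomplex of $\Delta(V)$ on the $i$-regular subspaces $W$ with $W\cap E_i=0$. Thus $\Delta(V)=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_j$. The condition $W\cap E_i=0$ follows from regularity if $\dim W\ge i$, since then $W^\perp\cap E_i=0$. It also follows if $\dim W<i$ and $E_i$ is singular, since then $W\cap E_i\subseteq W\cap E_i^\perp=0$.

We compare $Y_{j-1}$ with $Y_j$ when $r\ge2$, $j\ge1$ and
\begin{equation}\tag{H}
\text{either $E_j$ is singular, with $j<r$ in type $D$,\quad or $E_j$ is not singular and $j\le2$.}
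\end{equation}
In both cases the vertices of $Y_{j-1}$ are just the $(j-1)$-regular singular subspaces. The following is immediate from $W\cap E_j\subseteq W^\perp\cap E_j$.

\begin{observation}\label{obs}
Let $W_0$ be singular and $(j-1)$-regular, with $\dim W_0\ge j-1$. Then $E_j\cap W_0^\perp$ is spanned by one vector $e\neq0$. Every singular $W\supseteq W_0$ is $(j-1)$-regular, and it meets $E_j$ non-trivially if and only if $e\in W$. If $\dim W\ge j$, it is $j$-regular if and only if $W\not\perp e$.
\end{observation}

Let $U$ be a vertex of $Y_{j-1}$ outside $Y_j$, and put $m=\dim U$. If $m<j$, then $U$ is $j$-regular and so must meet $E_j$. Hence
\begin{equation}\label{dim}
m\ge j,\quad\text{unless $j=2$, $m=1$, $U\le E_2$ and $E_2$ is not singular.}
\end{equation}
In particular $E_j\cap U^\perp=\langle e\rangle$ for some $e\ne0$. We say that $U$ is of the \emph{first kind} if $e\notin U$, and of the \emph{second kind} if $e\in U$. For the first kind, $m\ge j$.

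We build $Y_{j-1}$ from $Y_j$ in stages. First we add the vertices of the first kind by increasing dimension, and then those of the second kind by decreasing dimension. Vertices of the same stage are not adjacent. A vertex $W$ \emph{precedes} $U$ if it lies in $Y_j$ or in an earlier stage. Explicitly, $W$ must be $(j-1)$-regular and satisfy at most one further condition:
\[
\begin{array}{l|ccc}
 &\dim W<m&\dim W=m&\dim W>m\\ \hline
U\text{ of the first kind}&W\cap E_j=0&j\text{-regular}&j\text{-regular}\\
U\text{ of the second kind}&W\cap E_j=0&W\cap E_j=0&\text{none}
\end{array}
\]
The link of $U$ is the join of the building of subspaces of $U$ with $\Delta(U^\perp/U)$. Its vertices preceding $U$ span a join $L(U)=L^<*L^>$, which Observation \ref{obs} describes.
\begin{itemize}
\item For the first kind, $L^<$ consists of the $(j-1)$-regular subspaces $0<W<U$. The complex $L^>$ consists of the $W>U$ with $W\not\perp e$. It is the complex $Y_1$ for the non-zero vector $e+U$ of $U^\perp/U$.
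\item For the second kind, $L^<$ consists of the $(j-1)$-regular subspaces $0<W<U$ with $e\notin W$, and $L^>=\Delta(U^\perp/U)$.
\end{itemize}

\begin{lemma}\label{complete}
Assume {\rm(H)} and $q>4\cdot3^{r-1}$. Let $\Sigma$ be an apartment of the link of $U$ that lies in $L(U)$. Then $\Sigma$ is the link of $U$ in an apartment of $\Delta(V)$ whose other vertices all precede $U$.
\end{lemma}

\begin{proof}
By Witt's theorem there are hyperbolic frames with $U=\langle x_1,\dots,x_m\rangle$ that induce $\Sigma$ on the link of $U$. Call a vertex of such a frame \emph{late} if it is not $U$ and does not precede $U$. Choose the frame with the fewest late vertices, and suppose that it has one.

\emph{Moving the frame.} Put $\wt(a)=\operatorname{sign}(a)$ for $|a|\le m$, and $\wt(a)=0$ otherwise. The weight of a vertex is the sum of the weights of its indices. For indices $a,b$ with $\wt(a)<\wt(b)$ and for $t\in\F_q$, consider the move
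\[
\begin{array}{ll}
x_a\mapsto x_a+tx_b,\quad x_{-b}\mapsto x_{-b}\pm tx_{-a}&\text{if }b\ne-a,\\
x_a\mapsto x_a+tx_{-a}&\text{if $b=-a$, in type $C$},\\
x_a\mapsto x_a+tz-t^2Q(z)x_{-a}&\text{if $b=-a$, in type $B$}.
\end{array}
\]
With the right sign this gives a hyperbolic frame. It has the same $x_1,\dots,x_m$, and the same $x_c$ modulo $U$ for $|c|>m$, so it still induces $\Sigma$.

A vertex $S$ moves to a vertex $S_t$. The wedge product $\omega_S(t)$ of its frame vectors is a polynomial in $t$. Each index lies in $3^{r-1}$ vertices, so $\sum_S\deg\omega_S\le2\cdot3^{r-1}$. If $a\in S$ and $b\notin S$, then the leading coefficient of $\omega_S$ represents a vertex $S_\infty$ of the original frame, of greater weight than $S$. It is obtained by replacing $a$ with $b$, and $-b$ with $-a$ if $-b\in S$.

Each of the at most two conditions for preceding $U$ is a lower bound on the rank of a fixed linear map restricted to $W$. If such a condition holds for one $S_t$, possibly $S_\infty$, then a suitable minor is a linear form in $\omega_S(t)$ that is a non-zero polynomial in $t$. The condition then fails for at most $\deg\omega_S$ values of $t\in\F_q$.

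It is therefore enough to find a late vertex $S$ and a move such that each condition holds for some $S_t$ or for $S_\infty$. For then all but at most $4\cdot3^{r-1}$ values of $t$ make $S_t$ precede $U$ and create no new late vertex. This contradicts the choice of the frame.

\emph{Choosing the move.} Let $S$ be a late vertex of greatest weight, and put $U_0=S\cap U$. Since $\Sigma\subseteq L(U)$, the subspaces $S$ and $U$ are incomparable, and $U_0$ is zero or a vertex of $L^<$. If $U$ is of the second kind, then $e\notin S$. As $S$ is late, Observation \ref{obs} applied to $U_0$ then forces
\begin{equation}\label{far}
\dim U_0\le j-2\qquad\text{if $U$ is of the second kind.}
\end{equation}
Choose $a\in S$ and $b\notin S$ as follows.
\begin{enumerate}
\item[(i)] If $S$ has no index of weight $-1$, take $a$ of weight $0$ and $b$ of weight $1$.
\item[(ii)] If $S$ has an index $a$ of weight $-1$ and $m<r$, take $b=\pm r$.
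\item[(iii)] If $S$ has an index $a$ of weight $-1$ and $m=r$, take $b=-a$ in types $B$ and $C$. In type $D$ take a positive $b\ne-a$. One exists, since otherwise $\dim U_0=r-1\ge j-1$, contrary to \eqref{far}; here $U=U^\perp$ is of the second kind.
\end{enumerate}
The vertex $S_\infty$ is not late. If it precedes $U$, we are done.

\emph{The case $S_\infty=U$.} This can occur only in (i) and (iii). Now $\dim U_0=m-1$, except in (iii) for type $D$, where $\dim U_0=r-2$. Since $U$ is $(j-1)$-regular, only the condition in the middle column of the table remains.

Let $U$ be of the first kind. Then $U\ne U^\perp$, so (iii) occurs only in type $B$, and $\dim U_0=m-1\ge j-1$. By Observation \ref{obs} we need some $S_t\not\perp e$. In (i), $U+\langle x_a\rangle$ lies in $L^>$, so $x_a\not\perp e$. In (iii), $e\in(U+\langle z\rangle)\setminus U$, so $(e,z)\ne0$ and the pairing of $e$ with the moved $x_a$ is a non-constant function of $t$.

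Let $U$ be of the second kind. By \eqref{far}, \eqref{dim} and (H), we have $j=2$, the space $E_2$ is not singular, and one of the following holds.
\begin{itemize}
\item $m=1$ and $U\le E_2$. Then $S+U$ is singular, so $S\cap E_2=0$.
\item The type is $D_2$ and $m=2$. Then the $S_t$ intersect pairwise in $0$, while $E_2$ has at most two singular points. So $S_t\cap E_2=0$ for some $t$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{step}
Let $q>4\cdot3^{r-1}$.
\begin{enumerate}
\item If $r\ge2$ and {\rm(H)} holds, then $\tH_k(Y_j)\cong\tH_k(Y_{j-1})$ for $k<r-1$. Moreover, $\tH_{r-1}(Y_{j-1})$ is generated by $\tH_{r-1}(Y_j)$ and by apartments contained in $Y_{j-1}$.
\item For every vector $e_1\ne0$, the complex $Y_1$ is framed.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$. Part 2 is trivial for $r=0$. For $r=1$ it says that $Y_1$ has a vertex, which holds because the singular vectors span $V$. Let $r\ge2$.

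1. Add the vertices one at a time, following the stages. Adding $U$ enlarges the current complex $Y$ to $Y'=Y\cup(U*L(U))$, so $H_k(Y',Y)\cong\tH_{k-1}(L(U))$. The factor $L^<$ is framed by Lemma \ref{typeA}. The factor $L^>$ is framed by part 2 in smaller rank or by Solomon--Tits. So $H_k(Y',Y)=0$ for $k<r-1$. By Lemma \ref{complete}, $H_{r-1}(Y',Y)$ is generated by the images of apartments contained in $Y'$. The long exact sequence of the pair gives both assertions for $Y\subseteq Y'$, and hence for $Y_j\subseteq Y_{j-1}$.

2. Part 1 with $j=1$ gives $\tH_k(Y_1)=0$ for $k<r-1$. Choose a singular vector $p\not\perp e_1$ and put $e_2=p$, so that $E_2$ is not singular. By part 1 with $j=2$, it suffices to write every $(r-1)$-cycle $\zeta$ of $Y_2$ as a combination of apartments in $Y_1$.

Let $v\not\perp p$ be a point occurring in $\zeta$, and let $e$ span $E_2\cap v^\perp$. Then $e\notin v$, and the link of $v$ in $Y_2$ consists of the $W>v$ with $W\not\perp e$. By induction this link is framed. The chambers of $\zeta$ through $v$ thus form a combination of cones over apartments of this link. Identify $v^\perp/v$ with $\langle v,p\rangle^\perp$. Each of these apartments is then given by a hyperbolic frame of vectors $w\perp p$ with $w\not\perp e$, and hence with $w\not\perp e_1$. Adding $v$ and $p$ to the frame gives an apartment in $Y_1$ whose only point outside $p^\perp$ is $v$.

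Subtracting such apartments for all $v$ leaves an $(r-1)$-cycle $\zeta'$ whose points all lie in $p^\perp$. Every codimension one face of a chamber of $\zeta'$ lies in a second chamber of $\zeta'$. So each vertex of $\zeta'$ of dimension $i\ge2$ is the sum of two of dimension $i-1$, and all vertices of $\zeta'$ lie in $p^\perp$. The singular subspaces of $p^\perp$ span a complex of dimension $r-1$ that is contractible, via $W\le W+\langle p\rangle\ge\langle p\rangle$. Hence $\zeta'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
In types $B$ and $C$ the chamber $C$ is a singular flag $E_1<\dots<E_j$ with $j=r$. In type $D$ it is determined by such a flag with $j=r-1$. Every simplex lies in an apartment together with $C$, and we may index its frame so that $E_i=\langle x_1,\dots,x_i\rangle$. The $j$-regular vertices of this apartment are the spaces $\langle x_{-1},\dots,x_{-i}\rangle$ for $i\le j$ and, in type $D$, the two maximal singular spaces containing the last of these. They span the chamber opposite $C$. Thus $Y_j$ is $\Delta^0(C)$, subdivided in type $D$. Applying Proposition \ref{step}(1) $j$ times gives $\tH_k(Y_j)\cong\tH_k(\Delta(V))=0$ for $k<r-1$.

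In type $A$, let $C$ be the flag of the spaces $\ker f_1\cap\dots\cap\ker f_i$. The same argument identifies $\Delta^0(C)$ with the complex $P$ of Lemma \ref{typeA} for $m=r+1$ and $s=r$.
\end{proof}

\section{Coboundary expansion of the links of KMS complexes}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Put $q_1=n+2^{2n+1}n^2\,n!$ and $\varepsilon=2^{-n}q_1^{-n^2}$. By Fact \ref{kms}, a proper link is an opposite complex $O$ of rank $2\le r\le n$ whose irreducible factors are classical. In particular $|\cW|\le2^nn!$, and $O$ has at most $q^{n^2}$ chambers.

If $q\ge q_1$, Theorem \ref{large} gives $h^k(O)\ge1/q_1\ge\varepsilon$.

If $4\cdot3^{n-1}<q<q_1$, then Theorem \ref{acyclic} and the K\"unneth formula give $\tH_k(O)=0$ for $k\le r-2$. By universal coefficients, $Z^k=B^k$ in these degrees for every $\A$. So a cochain $\phi\notin B^k$ has $d\phi\ne0$, and therefore
\[
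\|d\phi\|\ge\frac1{2^rN_O(\emptyset)}\ge\varepsilon\ge\varepsilon\,\|\phi-B^k\| .\qedhere
\]
\end{proof}

\end{document}
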